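\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Slopes of higher conormal bundles, Picard sheaves and Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

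\begin{abstract}
Let $R^k(L)$ be the kernel of the evaluation of $k$-jets of a line bundle $L$ on a smooth projective curve of genus $g\geq 2$. An effective form of a conjecture of Ein and Lazarsfeld states that $R^k(L)$ is stable whenever
$$\deg L>(k^2+2k+2)g+k.$$
We prove this on every curve for all $k\geq 4g-3$. For the other values of $k$ we obtain a weaker bound, so that in each genus only finitely many pairs $(k,\deg L)$ remain undecided.
\end{abstract}

\maketitle

\section*{Introduction}

A projective embedding of a curve gives rise to several vector bundles, and their \emph{stability} governs a good part of the geometry of the embedding (see \cite{CLV} for a recent survey). The simplest one is the kernel $M_L$ of the evaluation map $H^0(L)\otimes\OO\to L$. It was studied by K.~Paranjape and S.~Ramanan \cite{PR} for the canonical bundle. L.~Ein and R.~Lazarsfeld \cite{EL} showed that on a curve of genus $g\geq2$ it is semistable if $\deg L\geq 2g$, and stable if $\deg L>2g$.\medskip

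Evaluating jets instead of values leads to the \emph{higher conormal bundles}. If $L$ is a line bundle of large degree $d$ on a smooth projective curve $C$ and $k\geq0$ is an integer, then:
\begin{itemize}
\item $R^k(L)$ is the subbundle of $H^0(L)\otimes\OO_C$ whose fibre at $y$ consists of the sections vanishing to order at least $k+1$ at $y$;
\item $R^0(L)=M_L$, and $R^1(L)^\vee\otimes L$ is the normal bundle of $C$ in the embedding by $|L|$;
\item $R^k(L)$ has rank $r=d-g-k$ and slope $-(k+1)-A/r$, where $A=g(k+1)^2$.
\end{itemize}
Ein and Lazarsfeld conjectured in \cite{EL} that $R^k(L)$ is semistable as soon as $d$ exceeds a bound depending only on $g$ and $k$, and they proved it for elliptic curves. A candidate for this bound comes from the work of L.~Ein and W.~Niu \cite{EN}, who showed that $R^k(L)^\vee\otimes L$ satisfies interpolation for all $r\geq A$ and deduced semistability when $r=A$. Their theorem suggests the following effective statement, which for $k=0$ is the result on $M_L$ quoted above.

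\begin{conj}\label{conj}
Let $L$ be a line bundle on a smooth projective complex curve of genus $g\geq2$. Then $R^k(L)$ is semistable if
\begin{equation}\label{range}
\deg L\geq (k^2+2k+2)g+k,
\end{equation}
that is, if $r\geq A$, and it is stable if the inequality is strict.
\end{conj}

The closest earlier work is the recent paper of R.~Du and H.~M.~Sun \cite{DS}. They prove the original conjecture of Ein and Lazarsfeld by showing that $R^k(L)$ is stable for $r\geq A(A+1)$, a bound of order $g^2k^4$. They also establish Conjecture \ref{conj} when $g=2$ and when $A$ divides $r$, and they leave the rest of the range $r>A$ open. To our knowledge, the literature contains no proof of Conjecture \ref{conj} for any pair $(g,k)$ with $g\geq3$ and $k\geq1$.

There are two natural lines of attack, and each meets a difficulty. The first is to find a vector bundle whose tensor product with $R^k(L)$ has no cohomology. Its rank must clear the denominator of $A/r$, and the explicit constructions of \cite{EN,DS} require that $A$ divide $r$. The second is to view $R^k(L)$, up to a twist, as the restriction to $C$ of a stable bundle on the Jacobian, namely the pull-back of a \emph{Picard bundle} under an isogeny \cite{Kem,EL,DS}. But for $g\geq3$ the curve is no longer a divisor in its Jacobian, and it is the restriction through a chain of intermediate varieties that costs the square of $A$ in \cite{DS}.

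We go from the curve to the Jacobian instead. A destabilizing subbundle of $R^k(L)$ determines a subsheaf of a Picard sheaf of rank $r-A$. Computing its Wronskian, we find that such a subsheaf is more negative than stability alone would require, by a factor which approaches $g$ when its relative rank is small. Back on the curve, this surplus allows us to lower $\deg L$ by $A$ while making the subbundle destabilize by a definite amount more. For large $k$ a single step is enough to contradict an elementary estimate on slopes. The outcome is the following.

\begin{theo}
Let $L$ be a line bundle on a smooth projective complex curve of genus $g\geq2$, let $k\geq0$, and set $r=\deg L-g-k$.
\begin{enumerate}
\item If $k\geq 4g-3$, then Conjecture \ref{conj} holds: $R^k(L)$ is semistable for $r\geq g(k+1)^2$ and stable for $r>g(k+1)^2$.
\item For arbitrary $k$, the bundle $R^k(L)$ is stable if $r>2g(k+1)(k+g)$.
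\end{enumerate}
\end{theo}

Neither the curve nor the line bundle is assumed to be general. The theorem does not settle Conjecture \ref{conj} in full: in each genus $g\geq3$, finitely many pairs $(k,\deg L)$ with $1\leq k<4g-3$ escape it. In particular, we do not reach the bound \eqref{range} for the normal bundle.\medskip

Section \ref{prel} sets up the numerical invariants and proves the elementary estimate on slopes. Section \ref{picard} contains the Wronskian inequality and the descent step derived from it. The two are combined in Section \ref{main}.

\section*{Notation}

Throughout, $C$ is a smooth connected projective complex curve of genus $g\geq2$ with canonical bundle $K$. We fix $k\geq0$ and put
\[m=k+1,\qquad A=gm^2.\]
The projections of $C\times C$ are $p_1$ and $p_2$, and $\Delta$ is the diagonal. A \emph{subbundle} is a subsheaf with locally free quotient, and $\mu(E)=\deg E/\rk E$. A property holds for a \emph{general} point of a variety if it holds on a dense Zariski open subset.

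\section{Preliminaries on higher conormal bundles and slopes}\label{prel}

For a line bundle $L$ on $C$, let $P^k(L)$ be its bundle of principal parts of order $k$. It has a filtration with quotients $L\otimes K^i$, $0\leq i\leq k$, so its determinant is
\[w(L):=L^{m}\otimes K^{m(m-1)/2}.\]
The Wronskian $\Wr(f_1,\dots,f_m)$ of $m$ sections of $L$ is a section of $w(L)$. Since the characteristic is zero, it is nonzero if the $f_i$ are linearly independent. We write
\[R(L)=R^k(L):=\ker\bigl(H^0(L)\otimes\OO_C\to P^k(L)\bigr)=p_{2*}\bigl(p_1^*L(-m\Delta)\bigr).\]
This is a vector bundle, possibly zero, whose fibre at a general point $y$ is $H^0(L(-my))$.

\begin{defn}
\begin{enumerate}
\item The \emph{level} of $L$ is the integer $\deg L-g-k=\chi(L(-my))$.
\item A line bundle $L$ of positive level is \emph{admissible} if $H^1(L(-my))=0$ for every $y\in C$.
\item The \emph{defect} of a vector bundle $E$ on $C$ is $e(E)=-\deg E-m\rk E$.
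\end{enumerate}
\end{defn}

The defect is additive in exact sequences, and $\mu(E)=-m-e(E)/\rk E$. The next lemma gathers the facts that will be used constantly.

\begin{lemma}\label{elem}
Let $L$ be a line bundle of level $r$.
\begin{enumerate}
\item\label{inv} If $L$ is admissible, then $R(L)$ has fibre $H^0(L(-my))$ at every point $y$, and
\[\rk R(L)=r,\qquad \det R(L)\simeq w(L)^{-1},\qquad e(R(L))=A.\]
\item\label{gen} If $r\geq g$, or if $r\geq1$ and $L$ is general, then $L$ is admissible. If $r\leq0$ and $L$ is general, then $R(L)=0$.
\item\label{cut} If $Z$ is an effective divisor, then $R(L(-Z))$ is a subbundle of $R(L)$, and
\[e\bigl(S\cap R(L(-Z))\bigr)\leq e(S)\]
for every subbundle $S$ of $R(L)$.
\item\label{transp} For every line bundle $N$ on $C$,
\[H^0(R(L)\otimes N)=H^0\bigl(C\times C,(L\boxtimes N)(-m\Delta)\bigr)=H^0(L\otimes R(N)).\]
\end{enumerate}
\end{lemma}

\begin{proof}
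\eqref{inv} The map $H^0(L)\otimes\OO_C\to P^k(L)$ is surjective, which gives the fibres, the rank and the determinant. Moreover
\[\deg w(L)=m(r+g+m-1)+m(m-1)(g-1)=mr+A.\]

\eqref{gen} The special line bundles of degree $r+g-1$ are the $K(-D)$ with $D$ effective of degree $g-1-r$. There are none if $r\geq g$. If $r\geq1$ they form a closed set of dimension at most $g-2$, so the non-admissible $L$ form a closed set of dimension at most $g-1$. If $r\leq0$ and $y_0$ is a fixed point, then $H^0(L(-my_0))=0$ for general $L$, whence $R(L)=0$.

\eqref{cut} The quotient $R(L)/R(L(-Z))$ embeds in $p_{2*}\bigl(p_1^*L(-m\Delta)|_{Z\times C}\bigr)$. The latter is a successive extension of line bundles $\OO_C(-mx)$ with $x\in Z$, so it is semistable of slope $-m$. All its subsheaves are therefore locally free of nonnegative defect. This applies to $S/(S\cap R(L(-Z)))$.

\eqref{transp} Apply the projection formula to $p_2$ and to $p_1$.
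\end{proof}

The symmetry \eqref{transp} is the basis of the interpolation theorem of \cite{EN}, and is also used in \cite[\S6]{DS}. We shall need two classical results on semistability.

\begin{theorem}\label{known}
\begin{enumerate}
\item \cite[Proposition 3.2]{EL}, \cite[Theorem 1.2]{But} If $B$ is a line bundle of degree at least $2g$ on $C$, then $M_B=p_{2*}(p_1^*B(-\Delta))$ is semistable, of slope $-1-g/(\deg B-g)$.
\item \cite[Theorem 3.1.4]{HL} A tensor product of semistable bundles on $C$ is semistable.
\end{enumerate}
\end{theorem}

Together they show that $R(L)$ is never far from being semistable. The argument is close to the way kernel bundles are used to produce nef classes on $C\times C$ in \cite{FM}.

\begin{proposition}\label{rough}
Let $L$ be admissible of level $r$, with $\deg L\geq 2gm$. Then $r>(m-1)g$, and every nonzero quotient bundle $Q$ of $R(L)$ satisfies
\[\frac{e(Q)}{\rk Q}\leq\frac{A}{r-(m-1)g}.\]
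\end{proposition}

\begin{proof}
Put $d=\deg L=r+g+m-1$ and $b=\lfloor d/m\rfloor\geq2g$. Then
\begin{equation}\label{floor}
m(b-g)\geq d-(m-1)-mg=r-(m-1)g,
\end{equation}
and the middle term is positive because $d\geq2gm$. Replacing $Q$ by the last quotient of its Harder--Narasimhan filtration, we may assume that $Q$ is semistable.

Choose a point $y$ and an element $f$ of the fibre $H^0(L(-my))$ of $R(L)$ whose image in the fibre of $Q$ is nonzero. The divisor of $f$, as a section of $L(-my)$, has degree $d-m\geq m(b-1)$. Write it as a sum $D_1+\dots+D_m$ of effective divisors of degree at least $b-1$, and set $B_i=\OO_C(D_i+y)$. Then $\deg B_i\geq b$ and $B_1\otimes\dots\otimes B_m\simeq L$. Multiplication of sections defines a morphism
\[M_{B_1}\otimes\dots\otimes M_{B_m}\longrightarrow R(L)\]
whose image at $y$ contains $f$. Its composition with $R(L)\to Q$ is thus nonzero. By Theorem \ref{known} the source is semistable of slope at least $-m-mg/(b-g)$. Hence $e(Q)/\rk Q\leq mg/(b-g)$, and we conclude by \eqref{floor}.
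\end{proof}

\section{Subbundles of $R(L)$ and Picard sheaves}\label{picard}

In this section $L$ is a line bundle of level $r>A$, and we set $\rho=r-A$. By Lemma \ref{elem} \eqref{gen}, $L$ is admissible.

\subsection{A Wronskian inequality on the Jacobian}\label{wronskian}

Let $J=\Pic^{g+m}(C)$ be the variety of line bundles of level one. Each line bundle $N_0$ of level zero defines an Abel--Jacobi embedding
\[j_{N_0}\colon C\to J,\qquad y\mapsto N_0(y).\]
These embeddings are translates of one another. For a line bundle $\Lambda$ on $J$, the integer $\deg_C\Lambda:=\deg j_{N_0}^*\Lambda$ is therefore independent of $N_0$. For general $N_0$, the curve $j_{N_0}(C)$ meets a given dense open subset of $J$ and avoids a given closed subset of codimension at least two.

For $N\in J$ put
\[L_N=L\otimes w(N)^{-1}.\]
As $\deg w(N)=m+A$, we have $\chi(L_N)=\rho$. Fix $x_0\in C$, and let $\MM$ be the line bundle on $C\times J$ which restricts to $L_N$ on each $C\times\{N\}$ and is trivial on $\{x_0\}\times J$. With $\pi\colon C\times J\to J$ the projection, set
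\[V=\pi_*\MM.\]
The map $N\mapsto L_N$ is a translate of an isogeny, and $V$ is the pull-back of a Picard sheaf under this map. Since $\rho\geq1$, the open set $J^\circ$ on which $H^1(L_N)=0$ has complement of codimension at least two. Over $J^\circ$ the sheaf $V$ is locally free of rank $\rho$, and its formation commutes with base change.

If $N_0$ has level zero, then $L'=L\otimes w(N_0)^{-1}$ has level $\rho$, and $L_{N_0(y)}\simeq L'(-my)$. The seesaw principle gives
\begin{equation}\label{seesaw}
(\id\times j_{N_0})^*\MM\simeq p_1^*L'(-m\Delta)\otimes p_2^*\OO_C(mx_0).
\end{equation}
Consequently, if $j_{N_0}(C)\subset J^\circ$, then $L'$ is admissible and
\begin{equation}\label{restrict}
j_{N_0}^*V\simeq R(L')(mx_0).
\end{equation}
This description of higher conormal bundles goes back to \cite{EL}; see also \cite[Lemma 3.1]{DS}.

\begin{proposition}\label{wr}
Let $\Omega\subset J^\circ$ be an open set whose complement in $J$ has codimension at least two, and let $U\subset V|_\Omega$ be a subbundle of rank $u\geq1$. Let $\Lambda$ be the line bundle on $J$ extending $(\det U)^{-1}$. Then
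\[\deg_C\Lambda\geq\frac{gAu}{\rho+(g-1)u}.\]
\end{proposition}

Equality holds for $U=V$. For comparison, semistability of $V$ amounts to the weaker inequality $\deg_C\Lambda\geq Au/\rho$.

\begin{proof}
Evaluation of $(u-1)$-jets along the fibres of $\pi$ maps $\pi^*U$ to the bundle of relative principal parts of order $u-1$ of $\MM$. The determinant of this map is a section, over $C\times\Omega$, of
\[\HH=\MM^{u}\otimes\bigl(K^{u(u-1)/2}\boxtimes\Lambda\bigr).\]
On $C\times\{N\}$ it is the Wronskian of $u$ linearly independent sections of $L_N$, so it is nonzero. By the assumption on $\Omega$ it extends to $C\times J$. Let $D$ be its divisor.

Write $c_1(\HH)=\alpha+\gamma+\beta$ according to the K\"unneth decomposition
\[H^2(C\times J,\Q)=H^2(C,\Q)\oplus\bigl(H^1(C,\Q)\otimes H^1(J,\Q)\bigr)\oplus H^2(J,\Q).\]
Fix $N_0$, put $j=j_{N_0}$, and let $\delta=(\id,j)\colon C\to C\times J$. Since $\deg L_N=\rho+g-1$ and $\MM$ is trivial on $\{x_0\}\times J$, we have
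\[\deg\delta^*\alpha=u(\rho+g-1)+u(u-1)(g-1)=u\bigl(\rho+(g-1)u\bigr),\qquad \deg\delta^*\beta=\deg_C\Lambda.\]
Restricting \eqref{seesaw} to the diagonal, we find
\[\deg\delta^*\MM=\deg L'+m(2g-2)+m=\deg L_N+2gm.\]
Only $\MM^u$ contributes to $\gamma$, so $\deg\delta^*\gamma=2gmu$.

We now rescale the curve $\delta(C)$ in the direction of $J$. Choose an origin in $J$, and let $\lambda=a/b$ with $a,b$ integers and $b\geq1$. The curve
\[\widetilde C=\{(x,z)\in C\times J\mid bz=j(x)\}\]
is an \'etale cover of $C$ of degree $b^{2g}$. For $t\in J$ define $h_t\colon\widetilde C\to C\times J$ by $h_t(x,z)=(x,az+t)$. Every component of $\widetilde C$ has a point over a given $x\in C$, and $\{x\}\times J\not\subset D$ for general $x$. Hence for general $t$ no component of $\widetilde C$ is mapped into $D$, and $\deg h_t^*\HH\geq0$. On $H^i(J,\Q)$, translations act trivially and multiplication by an integer $c$ acts as $c^i$. It follows that
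\[0\leq b^{-2g}\deg h_t^*\HH=u\bigl(\rho+(g-1)u\bigr)+2gmu\,\lambda+(\deg_C\Lambda)\,\lambda^2.\]
Taking $\lambda=-(\rho+(g-1)u)/(gm)$, we obtain $(\rho+(g-1)u)\deg_C\Lambda\geq g^2m^2u=gAu$.
\end{proof}

\subsection{Application to destabilizing subbundles}\label{application}

Let $N_0$ be a general line bundle of level zero. By Lemma \ref{elem} \eqref{gen}, $N_0(-mx)$ has no cohomology for general $x$. Thus $H^1(N_0)=0$ and $h^0(N_0)=m$. We denote by $Z(N_0)$ the divisor of the Wronskian of a basis of $H^0(N_0)$. It belongs to $|w(N_0)|$ and has degree $A$, and its support is
\begin{equation}\label{support}
\{x\in C\mid H^0(N_0(-mx))\neq0\}.
\end{equation}
These divisors also occur in \cite[\S6]{DS}, in the construction of auxiliary bundles. We use them to lower the level of $L$. For a real number $0<\eps<1$ put
\[\Gamma(\eps)=\frac{\eps A}{1+(g-1)\eps}.\]
This is an increasing function of $\eps$.

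\begin{proposition}\label{descent}
Let $0<\eps<1$ and let $S\subset R(L)$ be a subbundle such that
\[\rk S\geq\eps r\quad\text{and}\quad e(S)\leq\eps A.\]
For $N_0$ general of level zero, the line bundle $L'=L(-Z(N_0))$ is admissible of level $r-A$, and the subbundle $S'=S\cap R(L')$ of $R(L')$ satisfies
\[e(S')\leq\eps A\quad\text{and}\quad \rk S'\geq\rk S-\eps A+(1-\eps)\Gamma(\eps).\]
\end{proposition}

\begin{proof}
The bound on $e(S')$ is Lemma \ref{elem} \eqref{cut}. To bound the rank, we construct a subbundle $T$ of $S'$ which comes from the Jacobian, and show that it is too negative to have small corank in $S'$.\medskip

\emph{Step 1: a subbundle of $V$.} Let $N\in J$ be admissible, which is the case for general $N$. Then $R(N)\simeq w(N)^{-1}$ is a line subbundle of $H^0(N)\otimes\OO_C$. If $f_0,\dots,f_m$ is a basis of $H^0(N)$, then by Cramer's rule this inclusion is given by the section
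\begin{equation}\label{sigma}
\sigma_N(x,y)=\sum_{i=0}^m(-1)^i\Wr(f_0,\dots,\widehat{f_i},\dots,f_m)(x)\,f_i(y)
\end{equation}
of $w(N)\boxtimes N$. By Lemma \ref{elem} \eqref{transp}, the map
\begin{equation}\label{iso}
H^0(L_N)\longrightarrow H^0(R(L)\otimes N),\qquad f\longmapsto f(x)\sigma_N(x,y),
\end{equation}
is an isomorphism. Let $U_N\subset H^0(L_N)$ be the preimage of $H^0(S\otimes N)$.

On a sufficiently small dense open set $J'\subset J^\circ$ of admissible bundles, $h^0(S\otimes N)$ takes a constant value $u$ and the bases $f_i$ can be chosen algebraically in $N$. The spaces $U_N$ then form a subbundle of $V|_{J'}$. A rational section of a Grassmann bundle over a smooth variety is defined in codimension one, so this subbundle extends to a subbundle $U\subset V|_\Omega$, with $\Omega$ as in Proposition \ref{wr}. By Riemann--Roch,
\begin{equation}\label{u}
u\geq\chi(S\otimes N)=\rk S-e(S)\geq\rk S-\eps A\geq\eps\rho>0.
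\end{equation}

\emph{Step 2: restriction to the curve.} Take $N_0$ general, so that $j=j_{N_0}$ maps $C$ into $\Omega$ and $j(C)$ meets $J'$. Write $Z=Z(N_0)$. Since $L'=L(-Z)\simeq L\otimes w(N_0)^{-1}$, the bundle $L'$ is admissible of level $\rho$. By \eqref{restrict},
\[T:=(j^*U)(-mx_0)\]
is a subbundle of rank $u$ of $R(L')$, hence of $R(L)$. Its defect is $-\deg j^*U$, so Proposition \ref{wr} and \eqref{u} give
\begin{equation}\label{eT}
e(T)\geq\frac{gAu}{\rho+(g-1)u}\geq g\,\Gamma(\eps).
\end{equation}

We claim that for general $y\in C$, and $N=N_0(y)$, the fibre $T_y\subset R(L)_y$ is the image of the evaluation map
\begin{equation}\label{ev}
H^0(S\otimes N)\longrightarrow S_y\otimes N_y\simeq S_y.
\end{equation}
Indeed, choose the basis in \eqref{sigma} so that $f_1,\dots,f_m$ span $H^0(N_0)\subset H^0(N)$. These sections vanish at $y$ and $f_0$ does not. Therefore $\sigma_N(\cdot,y)$ is a nonzero multiple of $\Wr(f_1,\dots,f_m)$, whose divisor, as a section of $w(N)$, is $Z+my$. The composition of \eqref{iso} with evaluation at $y$ is thus, up to a nonzero scalar, the inclusion
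\[H^0(L_N)\simeq H^0(L(-Z-my))=R(L')_y\ \subset\ H^0(L(-my))=R(L)_y.\]
It maps $U_N$ onto $T_y$, which proves the claim.\medskip

\emph{Step 3: the quotient $S'/T$.} Put $E=S\otimes N_0$ and apply $p_{2*}$ to the exact sequence
\[0\longrightarrow p_1^*E\longrightarrow p_1^*E(\Delta)\longrightarrow p_1^*E(\Delta)|_\Delta\longrightarrow0.\]
The connecting homomorphism is a map $E\otimes K^{-1}\to H^1(E)\otimes\OO_C$, which we rewrite as
\[\partial\colon S\longrightarrow H^1(E)\otimes K\otimes N_0^{-1}.\]
Its fibre at $y$ is the connecting map of $0\to E\to E(y)\to E(y)|_y\to0$, whose kernel is the image of \eqref{ev}. So $\ker\partial$ and $T$ are subbundles of $R(L)$ with the same general fibre, and they coincide. In particular $T\subset S\cap R(L')=S'$, and $S'/T$ embeds in a direct sum of copies of $K\otimes N_0^{-1}$. This line bundle has degree $g-1-m$, whence
\begin{equation}\label{eQ}
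e(S'/T)\geq-(g-1)\rk(S'/T).
\end{equation}

Combining \eqref{eQ} with \eqref{eT} and with $e(S')\leq\eps A=(1+(g-1)\eps)\Gamma(\eps)$, we get
\[(g-1)\rk(S'/T)\geq e(T)-e(S')\geq(g-1)(1-\eps)\Gamma(\eps).\]
As $g\geq2$, this gives $\rk S'\geq u+(1-\eps)\Gamma(\eps)$, and \eqref{u} completes the proof.
\end{proof}

\section{Main result}\label{main}

\begin{theorem}\label{mt}
Let $n\geq1$ be an integer such that
\begin{equation}\label{hyp}
\frac{n^2}{n+1}\,(k+1)\geq2g-1.
\end{equation}
Then $R^k(L)$ is stable for every line bundle $L$ on $C$ of level $r>nA$.
\end{theorem}

This implies the theorem of the introduction. Indeed, \eqref{hyp} holds for $n=1$ exactly when $k\geq4g-3$, which gives the stability assertion in (1). Semistability for $r=A$ is \cite[Corollary 1.4]{EN}. It also follows at once from Lemma \ref{elem}: for general $N$ of level one, both $R(L)\otimes N$ and the general line bundle $L\otimes w(N)^{-1}$ have Euler characteristic zero, and they have the same space of sections, namely zero. A subbundle of $R(L)$ of larger slope would produce a section by Riemann--Roch. As for (2), the integer $n=1+\lceil(2g-1)/m\rceil$ satisfies \eqref{hyp} because $n^2/(n+1)>n-1$, and
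\[nA\leq\Bigl(2+\frac{2g-2}{m}\Bigr)gm^2=2g(k+1)(k+g).\]

The gain $\Gamma(\eps)$ in Proposition \ref{descent} is of no use when $\eps$ is very small. The following lemma will exclude this possibility.

\begin{lemma}\label{half}
In Proposition \ref{descent}, suppose that $A<r\leq2A$. Then $N_0$ can be chosen so that, in addition, $2\rk S'\leq\rk S$.
\end{lemma}

\begin{proof}
Let $(N_1,N_2)$ be a general pair of line bundles of level zero, and put $Z_i=Z(N_i)$. The conclusion of Proposition \ref{descent} holds for both. By \eqref{support}, a given point of $C$ does not lie on $Z(N_0)$ for general $N_0$, so $Z_1$ and $Z_2$ are disjoint. Hence
\[R(L(-Z_1))\cap R(L(-Z_2))=R(L(-Z_1-Z_2)).\]
The line bundle $L(-Z_1-Z_2)\simeq L\otimes w(N_1)^{-1}\otimes w(N_2)^{-1}$ is general of level $r-2A\leq0$, so this intersection is zero by Lemma \ref{elem} \eqref{gen}. The two subbundles $S\cap R(L(-Z_i))$ of $S$ therefore have zero intersection, and one of them has rank at most $\frac12\rk S$.
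\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
The left-hand side of \eqref{hyp} increases with $n$, so we may assume that
\[nA<r\leq(n+1)A.\]
Suppose that $R(L)$ is not stable. Then it has a subbundle $S$ with $0<\rk S<r$ and $\mu(S)\geq\mu(R(L))$. Put
\[\eps=\frac{\rk S}{r},\qquad\Gamma=\Gamma(\eps).\]
By Lemma \ref{elem} \eqref{inv}, the inequality on slopes means that $e(S)\leq\eps A$.

Starting from $(L_0,S_0)=(L,S)$, we apply Proposition \ref{descent} $n$ times, always with the same $\eps$. For $1\leq i\leq n$ we obtain an admissible line bundle $L_i$ of level $r_i=r-iA$ and a subbundle $S_i\subset R(L_i)$ whose rank $s_i$ and defect satisfy
\begin{equation}\label{step}
e(S_i)\leq\eps A,\qquad s_i\geq s_{i-1}-\eps A+(1-\eps)\Gamma.
\end{equation}
As $s_0=\eps r$, it follows that
\begin{equation}\label{total}
s_i\geq\eps r_i+i(1-\eps)\Gamma.
\end{equation}
In particular $s_i\geq\eps r_i$, and $r_i>A$ for $i<n$, so each application of the proposition is legitimate.\medskip

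We first bound $\Gamma$ from below. The level of $L_{n-1}$ is at most $2A$, so by Lemma \ref{half} the last step can be performed in such a way that $2s_n\leq s_{n-1}$. Then \eqref{total} and \eqref{step} give
\[n(1-\eps)\Gamma<s_n\leq s_{n-1}-s_n\leq\eps A-(1-\eps)\Gamma=g\eps\Gamma.\]
Thus $\eps>n/(g+n)$, and
\[\Gamma>\Gamma\Bigl(\frac{n}{g+n}\Bigr)=\frac{nA}{g(n+1)}=\frac{n}{n+1}\,m^2.\]
By \eqref{hyp}, we conclude that
\begin{equation}\label{lower}
n\Gamma>(2g-1)m.
\end{equation}

We now obtain an upper bound from the quotient bundle $Q=R(L_n)/S_n$. Its defect is $A-e(S_n)\geq(1-\eps)A>0$, so $Q$ is nonzero, and \eqref{total} shows that
\[0<\rk Q=r_n-s_n\leq(1-\eps)(r_n-n\Gamma).\]
In particular $r_n>n\Gamma>(2g-1)m$, so that $\deg L_n=r_n+g+m-1\geq2gm$. Proposition \ref{rough} therefore applies to $L_n$, and yields
\[\frac{A}{r_n-n\Gamma}\leq\frac{e(Q)}{\rk Q}\leq\frac{A}{r_n-(m-1)g}.\]
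Both denominators are positive, so $n\Gamma\leq(m-1)g$. Since $(m-1)g<(2g-1)m$, this contradicts \eqref{lower}.
\end{proof}

\begin{remark}
The restriction on $k$ comes from the factor $g-1$ in \eqref{eQ}. Because of it, the gain $\Gamma$ of one step is at most $m^2$, whereas the error in Proposition \ref{rough}, and the level from which that proposition applies, are of order $gm$. To prove Conjecture \ref{conj} for all $k$ along these lines, one would need a better bound on the degree of $S'/T$.
\end{remark}

\end{document}
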